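\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\rr}{\mathbf r}
\newcommand{\jj}{\mathsf j}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{\bf Large solutions of the Navier--Stokes--Maxwell outflow problem in a magnetic field:\\ boundary layers, rarefaction waves and shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-time behavior of large solutions to the outflow problem for the heat-conducting compressible Navier--Stokes--Maxwell equations on the half line, with an arbitrary magnetic field at infinity. Fix a non-sonic outflow state whose flow speed and wave speed are below the speed of light, and fix any bound for the initial perturbation in $H^1$. For \emph{all} boundary data in a neighborhood of that state, depending on the bound, the solution is global. It converges to a boundary layer, followed in the subsonic case by a rarefaction wave or a viscous shock. We also prove stability under large perturbations for a weak boundary layer, degenerate or not, combined with a sufficiently spread rarefaction wave of any strength. If the boundary data match the far field, no smallness is needed. The adiabatic exponent is arbitrary throughout.
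\end{abstract}

\tableofcontents

\section{Introduction}

A conducting gas exchanges momentum and heat with the electromagnetic field that it carries. When the displacement current is retained, its one-dimensional motion is governed by the Navier--Stokes--Maxwell equations (see \cite{FH,YZ})
\begin{equation}\label{nsm}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho(u_t+uu_x)+p_x=\mu u_{xx}-Jb,\\
&c_v\rho(\theta_t+u\theta_x)+pu_x=\kappa\theta_{xx}+\mu u_x^2+J^2,\\
&\varepsilon E_t-b_x+J=0,\\
&b_t-E_x=0.
\end{aligned}\right.
\end{equation}
The unknown $V=(\rho,u,\theta,E,b)$ consists of the density, velocity, temperature, electric field and magnetic field. The current is $J=E+ub$, the pressure is $p=R\rho\theta$, and $c_v=R/(\gamma-1)$. The constants $R,\mu,\kappa,\varepsilon$ are positive and $\gamma>1$. The speed of light is $\varepsilon^{-1/2}$. We study \eqref{nsm} for $x,t>0$ with
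\begin{equation}\label{ibv}
V(x,0)=V_0(x),\qquad V(+\infty,t)=V_+,\qquad \cB V(0,t)=B_-=(u_-,\theta_-,A_-),
\end{equation}
where $\cB V:=(u,\theta,\sqrt\varepsilon E-b)$, $u_-<0$, $\theta_->0$ and $E_+=-u_+b_+$. Thus the gas leaves through the boundary, and the amplitude $A_-$ of the incoming light wave is prescribed.

We first recall what is known for \eqref{nsm}. Global solutions on a bounded interval were studied by Fan and Hu \cite{FH}, and periodic barotropic weak solutions were constructed by Yu \cite{Yu}. Small perturbations of rarefaction and contact waves on the line are treated in \cite{LYZ,YZ2}. Our starting point is the paper of Yao and Zhu \cite{YZ}. They proved that a weak boundary layer combined with a rarefaction wave is stable for \eqref{nsm}--\eqref{ibv} when the initial perturbation is small, $E_+=b_+=A_-=0$, and $\varepsilon$ is below an explicit constant. In that setting the limit is a pattern of the Navier--Stokes equations and carries no field. They left the case of a nonzero far field open.

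For the Navier--Stokes equations, Matsumura \cite{Mat} proposed a classification of the large-time behavior on the half line in terms of the boundary and far-field data. For the outflow of a heat-conducting gas, boundary layers and their superpositions with rarefaction waves were shown to be stable under small perturbations in \cite{KNNZ,Qin}. Wan, Wang and Zhao \cite{WWZ} allowed large perturbations of a weak rarefaction wave and a non-degenerate layer, with wave strength small in terms of the data. A single outgoing weak shock is stable under small perturbations by Kang--Oh--Wang \cite{KOW} in the barotropic case and by Huang--Lee--Oh \cite{HLO} for the full system. Composite waves for the inflow problem are treated in \cite{HKLO}. Large perturbations of weak shocks were recently handled by Zhang and Zhao \cite{ZZ} for the isentropic Cauchy problem. For magnetohydrodynamics, where the field equation is parabolic, see \cite{GMWZ} for boundary layers, \cite{LiLiu} for large solutions tending to equilibrium, and \cite{RMHD} for large perturbations of shocks in a radiative model on the half line.

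In this paper we allow large perturbations and an arbitrary field $b_+$ at the same time. Theorems \ref{T1} and \ref{T2} give the stability of magnetized boundary layers and rarefaction waves under the condition that the underlying flow is slower than light. Theorem \ref{T3} carries out the classification near every non-sonic outflow state whose flow and wave speeds are subluminal. It imposes no relation among the boundary data, and the initial data need not resemble the limiting pattern. To our knowledge these are the first results on the large-time behavior of large solutions of \eqref{nsm} on an unbounded domain. The classification, and the stability of degenerate layers under large perturbations, appear to be new even for $E=b=0$.

Three difficulties deserve comment. The first is the bound for the density. The representation formula of Kazhikhov and Shelukhin \cite{KS}, localized by Jiang \cite{Jiang}, uses the positivity of the pressure. In magnetohydrodynamics the magnetic pressure $b^2/2$ has the same sign. For \eqref{nsm}, the electromagnetic stress across a particle path is
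\[
\tfrac12\varepsilon J^2+\tfrac12(1-\varepsilon u^2)b^2,
\]
and nothing prevents a large solution from having $\varepsilon u^2>1$. We therefore estimate the Lorentz force directly. Integrating the total energy equation twice between suitable particle paths gives a local space-time bound for $\theta$ which requires no pointwise bound on $\rho$. This controls $Jb$ in $L^1$; see Lemma \ref{Lrho}.

Second, for $b_+\ne0$ the waves carry a current, and the quadratic terms that they produce in the relative entropy need not have a sign, even for a rarefaction wave. We use a monotone weight, an idea that goes back to Goodman \cite{Good}, together with the identity \eqref{Q1}.

Third, for shocks we use the method of weights and shifts of Kang, Vasseur and Wang \cite{KV,KVW}. It compares the dissipation with the width of the shock, and the constants matter. Part of that width is due to Ohmic dissipation, which is not the square of a gradient in \eqref{nsm}. We show that it becomes one after averaging over an intermediate scale in space and time; see Lemma \ref{Lav}.

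\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\Rp)$ and $L^\infty(\Rp)$, and $\|\cdot\|_T$ for that of $L^2(\Rp\times(0,T))$. Unmarked integrals $\int$ and $\iint$ are over $\Rp$ and $\Rp\times(0,T)$. The positive constants $c,C$ may change from line to line and never depend on time. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Preliminaries and main results}

A constant state with $\rho,\theta>0$ and $J=0$ is an \emph{equilibrium}. We call it \emph{admissible} if $\varepsilon u^2<1$. For an admissible state let
\[
F(\sigma)=(\sigma-u)^2-\gamma R\theta-(1-\varepsilon\sigma^2)\,b^2/\rho .
\]
Since $F(u)<0$, the larger root $\lambda$ of $F$ is simple and $w:=\lambda-u>0$. It is the speed of the forward magneto-acoustic wave. Put
\begin{equation}\label{defs}
\begin{gathered}
\rr=\Big(\frac\rho w,\ 1,\ \frac{(\gamma-1)\theta}{w},\ -\frac{\lambda b}{w},\ \frac bw\Big),\qquad
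\jj=(1-\varepsilon\lambda^2)\frac bw,\\
G=\frac{\rho}{2w^2}\big(3w^2+(\gamma-2)\gamma R\theta\big),\qquad
\nu=\mu+\frac{\kappa(\gamma-1)^2\theta}{w^2}+\jj^2 .
\end{gathered}
\end{equation}
The vector $\rr$ is tangent to the set of equilibria. Differentiating $F(\lambda)=0$ gives $\rr\cdot\nabla\lambda=2wG/(\rho F'(\lambda))$, so $G>0$ expresses genuine nonlinearity. It holds whenever $b=0$ or $\varepsilon\lambda^2\le1$, because then $w^2\ge\gamma R\theta$. A state with $u<0$ is \emph{supersonic}, \emph{sonic} or \emph{subsonic} according as $\lambda<0$, $\lambda=0$ or $\lambda>0$. The subscripts $*$ and $+$ indicate values at $V_*$ and $V_+$.

A \emph{solution} on $[0,T]$ has $V-V_+\in C([0,T];H^1)$, $(u_{xx},\theta_{xx})\in L^2(0,T;L^2)$ and $\rho,\theta>0$. For $M\ge1$ and a profile $U$, we write $V_0\in\mathcal I_M(U)$ if
\[
\|V_0-U\|_{H^1}\le M,\qquad \rho_0,\theta_0\ge M^{-1},\qquad \cB V_0(0)=B_- .
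\]

\subsection{Boundary layer}

Let $V_*$ be admissible with $u_*<0$. A \emph{boundary layer} ending at $V_*$ is a stationary solution $\tilde V(x)$ of \eqref{nsm} with $(\tilde V,\tilde V_x)\to(V_*,0)$ as $x\to+\infty$. Its strength is $\delta=\|\tilde V-V_*\|_\infty$. Lemmas \ref{LBL}, \ref{LS} and \ref{LC} concern ordinary differential equations and are proved in the Appendix.

\begin{lemma}\label{LBL}
The weak layers ending at $V_*$ form a three-parameter family if $\lambda_*<0$ and a two-parameter family if $\lambda_*>0$. If $\lambda_*=0$, there are degenerate layers, which decay like $1/x$. For every weak layer there is a function $h\ge0$, with $h\equiv0$ unless $\lambda_*=0$, such that
\begin{equation}\label{BL}
\begin{gathered}
|\tilde V_x-h\rr_*|+|\tilde J-h\jj_*|+|\tilde V_{xx}|\le C\delta(h+\mathrm e^{-cx}),\\
\|h\|_{L^1\cap L^\infty}\le C\delta,\qquad h+|\tilde V-V_*|^2\le C(1+x)^{-2}.
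\end{gathered}
\end{equation}
The constants are locally uniform in $V_*$ where $\lambda_*\neq0$.
\end{lemma}

\begin{theorem}\label{T1}
Let $V_+$ be admissible with $u_+<0$. For every $M\ge1$ there is $\delta_1>0$ with the following property. Let $\tilde V$ be a boundary layer ending at $V_+$ with $\delta\le\delta_1$ and $\cB\tilde V(0)=B_-$, and let $V_0\in\mathcal I_M(\tilde V)$. Then \eqref{nsm}--\eqref{ibv} has a unique global solution, $\rho$ and $\theta$ have positive upper and lower bounds independent of time, and
\[
\lim_{t\to\infty}\|V(t)-\tilde V\|_\infty=0 .
\]
In particular, if $B_-=\cB V_+$, then every compatible $V_0\in V_++H^1$ with $\rho_0,\theta_0>0$ gives a global solution that converges uniformly to $V_+$.
\end{theorem}

\subsection{Superposition with a rarefaction wave}

Suppose that
\begin{equation}\label{HR}
\begin{gathered}
V_*\text{ and }V_+\text{ are joined by an integral curve of }\rr\text{ on which }\varepsilon u^2<1\text{ and }G>0,\\
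u_*\le u_+,\qquad u_*<0\le\lambda_* .
\end{gathered}
\end{equation}
We parametrize this curve by the value of $\lambda$ and denote it by $\mathcal V(\lambda)$. The rarefaction wave $V^r(x/t)$ equals $\mathcal V(x/t)$ for $\lambda_*\le x/t\le\lambda_+$ and is constant on either side.

As in \cite{MN,YZ}, we approximate it by means of the Burgers equation
\[
z_t+zz_x=0,\qquad z(x,0)=z_0(x)=\lambda_*+\frac{\lambda_+-\lambda_*}{k!}\int_0^{\alpha\max\{x,0\}}y^k\mathrm e^{-y}\,dy .
\]
Here $k\ge1$ is a fixed integer and $0<\alpha<1/3$. Fix $0\le\varphi_0\in C_c^\infty(0,1)$ with integral one, and set
\begin{equation}\label{Vbar}
\bar\lambda=\varphi_0*_xz,\qquad V^\circ=\mathcal V(\bar\lambda),\qquad
\bar V=V^\circ+\big(0,0,0,\jj(V^\circ)u^\circ_x,0\big),\qquad \tau=t+\alpha^{-1}.
\end{equation}
The correction of the electric field gives $\bar V$ the current $\bar J=\jj(V^\circ)\bar u_x$. By the \emph{residual} of a function we mean the left sides minus the right sides of \eqref{nsm} evaluated on it.

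\begin{lemma}\label{LR}
We have $\bar V(0,t)=V_*$, $0\le\bar u_x\le C/\tau$, $\|\bar u_x\|_{L^1}\le C$, and $\|\bar V(t)-V^r(\cdot/t)\|_\infty\to0$ as $t\to\infty$. The functions
\[
\bar V_x-\bar u_x\rr(V^\circ),\qquad \bar V_t+\bar\lambda\bar u_x\rr(V^\circ),\qquad \bar V_{xx},\qquad \bar V_{xt},
\]
the residual of $\bar V$, and its $x$-derivative are all $O(1/\tau)$ in $L^1\cap L^\infty$.
\end{lemma}

\begin{proof}
Along characteristics $z_x=z_0'/(1+tz_0')$. Since $0\le z_0'\le C\alpha$ and $z_0'$ is unimodal, we get $0\le z_x\le C/\tau$ and $\|z_{xx}\|_{L^1}=2\max z_x\le C/\tau$. Also $z=\lambda_*$ for $x\le0$, and $z$ converges uniformly to the centered fan \cite{MN}. This gives the first assertions.

Letting additional derivatives fall on $\varphi_0$, we see that $\bar\lambda_{xx}$, $\bar\lambda_{xt}$ and their $x$-derivatives are $O(1/\tau)$ in $L^1\cap L^\infty$. Moreover
\[
|\bar\lambda_t+\bar\lambda\bar\lambda_x|=\Big|\int_0^1\varphi_0(y)\big(\bar\lambda(x)-z(x-y)\big)z_x(x-y)\,dy\Big|\le C\tau^{-1}\bar\lambda_x .
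\]
Up to terms of these types and multiples of $\bar\lambda_x^2$, the residual is obtained by inserting $V_x=\bar u_x\rr$, $V_t=-\lambda\bar u_x\rr$ and $J=\bar u_x\jj$ in \eqref{nsm} and keeping the terms linear in $\bar u_x$. The second equation gives $-\bar u_x\rho F(\lambda)/w=0$, and the other four vanish identically.
\end{proof}

We define the superposition $\hat V=\tilde V\oplus\bar V$ by adding the currents instead of the electric fields:
\begin{equation}\label{oplus}
(\hat\rho,\hat u,\hat\theta,\hat b)=(\tilde\rho,\tilde u,\tilde\theta,\tilde b)+(\bar\rho,\bar u,\bar\theta,\bar b)-(\rho_*,u_*,\theta_*,b_*),\qquad
\hat E=\tilde J+\bar J-\hat u\hat b .
\end{equation}
It differs from $\tilde V+\bar V-V_*$ by a term bilinear in $\tilde V-V_*$ and $\bar V-V_*$.

\begin{theorem}\label{T2}
Assume \eqref{HR}, with no restriction on $|V_+-V_*|$. For every $M\ge1$ there is $\delta_2>0$ with the following property. Let $\tilde V$ be a boundary layer ending at $V_*$, degenerate or not, with $\cB\tilde V(0)=B_-$. If $\delta+\alpha\le\delta_2$ and $V_0\in\mathcal I_M(\hat V(\cdot,0))$, then \eqref{nsm}--\eqref{ibv} has a unique global solution, $\rho$ and $\theta$ have positive upper and lower bounds independent of time, and
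\[
\lim_{t\to\infty}\sup_{x>0}\big|V(x,t)-\tilde V(x)-V^r(x/t)+V_*\big|=0 .
\]
\end{theorem}

\subsection{Viscous shock and the classification}

Now assume that the equilibrium $V_+$ satisfies
\begin{equation}\label{HC}
u_+<0,\qquad \varepsilon u_+^2<1,\qquad 0<\varepsilon\lambda_+^2<1 .
\end{equation}

\begin{lemma}\label{LS}
For small $\delta_s>0$ there is a traveling wave $V^s(x-\sigma t)$ of \eqref{nsm} from an equilibrium $V_*$ with $u_*=u_++\delta_s$ to $V_+$. The state $V_*=V_++\delta_s\rr_++O(\delta_s^2)$ is a $C^1$ function of $\delta_s\ge0$, and $\sigma=\lambda_++O(\delta_s)$. With $\chi=-u^s_x$,
\begin{equation}\label{shock}
\begin{gathered}
\nu_+\chi=\big(G_++O(\delta_s)\big)(u_*-u^s)(u^s-u_+)>0,\\
|V^s_x+\chi\rr_+|+|J^s+\chi\jj_+|+|V^s_{xx}|\le C\delta_s\chi .
\end{gathered}
\end{equation}
\end{lemma}

We normalize $u^s(0)=(u_*+u_+)/2$. Then \eqref{shock} gives $\chi(x)\le C\delta_s^2\mathrm e^{-c\delta_s|x|}$. The \emph{wave curve} of $V_+$ consists of these states $V_*$ for $u_*>u_+$, and of the integral curve of $\rr$ through $V_+$ for $u_*\le u_+$.

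\begin{lemma}\label{LC}
Assume \eqref{HC} and let $B_-$ be close to $\cB V_+$. If $\lambda_+<0$, there is a unique weak layer $\tilde V$ ending at $V_*:=V_+$ with $\cB\tilde V(0)=B_-$. If $\lambda_+>0$, there is a unique pair consisting of a state $V_*$ on the wave curve near $V_+$ and a weak layer $\tilde V$ ending at $V_*$ with $\cB\tilde V(0)=B_-$. In both cases $\delta+|V_*-V_+|\le C|B_--\cB V_+|$.
\end{lemma}

\begin{theorem}\label{T3}
Assume \eqref{HC}. For every $M\ge1$ there is $\delta_3>0$ such that, for all boundary data with $|B_--\cB V_+|\le\delta_3$ and all $V_0\in\mathcal I_M(V_+)$, problem \eqref{nsm}--\eqref{ibv} has a unique global solution. Its density and temperature have positive upper and lower bounds independent of time. With $V_*$ and $\tilde V$ from Lemma \ref{LC}, the following limits hold uniformly in $x>0$ as $t\to\infty$.
\begin{itemize}
\item[\rm(i)] If $\lambda_+<0$, then $V(x,t)-\tilde V(x)\to0$.
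\item[\rm(ii)] If $\lambda_+>0$ and $u_*\le u_+$, then $V(x,t)-\tilde V(x)-V^r(x/t)+V_*\to0$.
\item[\rm(iii)] If $\lambda_+>0$ and $u_*>u_+$, then $V(x,t)-\tilde V(x)-V^s(x-\sigma t-X(t))+V_*\to0$ for a $C^1$ shift $X$ with $\dot X(t)\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{WWZ,ZZ}, the thresholds $\delta_i$ depend on $M$. We do not claim that a fixed nontrivial pattern attracts all initial data. At a sonic far field, Theorem \ref{T1} covers the boundary layers, but we do not classify all nearby boundary data.
\end{remark}

\begin{remark}
The condition $\varepsilon u^2<1$ is the subcharacteristic condition. For $b_+=0$, the linearized field equations on the line have modes $\mathrm e^{i\xi x+st}$ with $s=-i\xi u_+-(1-\varepsilon u_+^2)\xi^2+O(\xi^3)$. These grow if $\varepsilon u_+^2>1$. The condition is imposed only on the wave pattern, not on the initial velocity or on the solution.
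\end{remark}

\section{Proofs of the theorems}

We treat two cases together. In both, $\hat V=\tilde V\oplus\bar V$ is defined by \eqref{oplus}, and
\[
W=(\phi,\psi,\zeta,e,\beta)=V-\hat V,\qquad j=J-\hat J=e+\hat u\beta+b\psi .
\]

\noindent{\bf Case R.} Here $\bar V$ and $V^\circ$ are given by \eqref{Vbar}. For Theorem \ref{T1} we take $\bar V=V^\circ=V_*=V_+$, with $\alpha$ as small as we wish. We set
\[
\omega=\delta+\alpha,\qquad \chi=\bar u_x+h,\qquad \iota=1 .
\]
Terms containing $\dot X$ are absent in this case.

\smallskip
\noindent{\bf Case S.} This is the setting of Theorem \ref{T3}(iii). We evaluate $V^s$ at $x-\sigma t-X(t)$ and set
\[
\bar V=V^s-\mathrm e^{-x}\big(V^s|_{x=0}-V_*\big),\qquad V^\circ=V_+,\qquad \omega=\delta+\delta_s,\qquad \chi=-u^s_x,\qquad \iota=-1 .
\]
The shift solves
\begin{equation}\label{shift}
\dot X=K_1\langle\psi\rangle,\qquad X(0)=\delta_s^{-3/2},\qquad \langle\psi\rangle:=\delta_s^{-1}\int\chi\psi\,dx,
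\end{equation}
where $K_1$, depending only on $V_+$, is chosen in Lemma \ref{L0}. The right side is continuous in $t$, locally Lipschitz in $X$, and bounded by $K_1(\|u\|_\infty+C)$. Hence $X$ exists as long as $V$ does.

\smallskip
In both cases $\hat V(0,t)=\tilde V(0)$, so
\begin{equation}\label{bc}
\psi=\zeta=\sqrt\varepsilon e-\beta=0\qquad\text{at }x=0 .
\end{equation}
Let $\cR$ be the residual of $\hat V$, and let $D_t=\partial_t+u\partial_x$. Then
\begin{equation}\label{pert}
\left\{\begin{aligned}
&D_t\phi+\rho\psi_x=f_1,\\
&\rho D_t\psi+R\theta\phi_x+R\rho\zeta_x+jb=\mu\psi_{xx}+f_2,\\
&c_v\rho D_t\zeta+p\psi_x=\kappa\zeta_{xx}+\mu\psi_x^2+j^2+f_3,\\
&\varepsilon e_t-\beta_x+j=f_4,\\
&\beta_t-e_x=f_5 .
\end{aligned}\right.
\end{equation}
With $\hat H=\kappa\hat\theta_{xx}+\mu\hat u_x^2+\hat J^2$, the right sides are
\begin{align*}
f_1&=-\hat u_x\phi-\hat\rho_x\psi-\cR_1,\qquad f_4=-\cR_4,\qquad f_5=-\cR_5,\\
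f_2&=-\rho\hat u_x\psi-R\hat\rho_x\zeta-R\hat\theta_x\phi+\frac\phi{\hat\rho}(\hat p_x-\mu\hat u_{xx})-\hat J\Big(\beta-\frac{\hat b\phi}{\hat\rho}\Big)-\frac\rho{\hat\rho}\cR_2,\\
f_3&=-c_v\rho\hat\theta_x\psi-R\rho\hat u_x\zeta+2\mu\hat u_x\psi_x+2\hat Jj-\frac\phi{\hat\rho}\hat H-\frac\rho{\hat\rho}\cR_3 .
\end{align*}
Define
\begin{align*}
\mathcal N(T)={}&\sup_{0\le t\le T}\big(\|W\|_{H^1}^2+\|\rho^{-1}\|_\infty+\|\theta^{-1}\|_\infty\big)\\
&+\|(W_x,j,\psi_{xx},\zeta_{xx},\sqrt\chi\,W)\|_T^2+\int_0^T|W(0,t)|^2dt .
\end{align*}

\begin{proposition}[A priori estimates]\label{P}
For every $M\ge1$ there is $C_*$ with the following property. For every $N$ there is $\omega_*>0$ such that, if $\omega\le\omega_*$ and $V$ is a solution on $[0,T]$ with $V_0\in\mathcal I_M(\hat V(\cdot,0))$ and
\begin{equation}\label{apriori}
\mathcal N(T)\le N,
\end{equation}
then $\mathcal N(T)\le C_*$. The numbers $C_*,\omega_*$ do not depend on $T$. Under \eqref{HC} they are uniform for $V_*$ near $V_+$.
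\end{proposition}

From now on $c,C$ may depend on $M$ but not on $N$, while $C_N$ may also depend on $N$. We write $o(1)$ for quantities that tend to zero with $\omega$, for fixed $M$ and $N$, uniformly in $T$ and in the solution. We always assume \eqref{apriori} and take $\omega$ small in terms of $M$ and $N$. In particular $\hat\rho,\hat\theta\asymp1$ and $\varepsilon\hat u^2\le1-c$. In Case S, the Cauchy inequality gives
\begin{equation}\label{Xdot}
|\dot X|\le C\delta_s^{1/2}\|\psi\|=o(1),\qquad \delta_s\dot X^2\le C\int\chi\psi^2 .
\end{equation}
The quantities $\lambda,w,\rr,\jj,G,\nu$ are henceforth evaluated at $V^\circ$. Put $\mathsf A=\operatorname{diag}(1,\rho^s,c_v\rho^s,\varepsilon,1)$.

\begin{lemma}\label{Lwave}
There is a function $n_0(t)$ with $\|n_0\|_{L^{4/3}\cap L^\infty(0,\infty)}=o(1)$ such that
\begin{gather}
|\hat V_x-\iota\chi\rr|+|\hat V_t+\iota\lambda\chi\rr|+|\hat J-\iota\chi\jj|+|\hat V_{xx}|\le n:=o(1)(\chi+\mathrm e^{-cx})+n_1,\label{structure}\\
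\cR=-\dot X\mathsf AV^s_x+\cR^0,\qquad \|n_1(t)\|_{L^1\cap L^\infty}+\|\cR^0(t)\|_{L^1\cap H^1}\le Cn_0(t).\label{residual}
\end{gather}
Moreover $|\hat V-V^\circ|\le C\omega$, and $g:=\chi+n$ satisfies $\|g(t)\|_{L^2\cap L^\infty}=o(1)$.
\end{lemma}

\begin{proof}
In the variables $(\rho,u,\theta,J,b)$ the superposition is additive. In these variables the second-order terms of \eqref{nsm} are linear, and every other term contains a first derivative or a factor $J$. Thus, beyond the errors described in Lemmas \ref{LBL}--\ref{LS} and \eqref{Xdot}, we only have to bound interaction terms and, in Case S, the corrector in $\bar V$. The interaction terms in \eqref{structure}, in $\cR$ and in $\cR_x$ are bounded by a constant times
\[
(h+\mathrm e^{-cx})\big(|\bar V-V_*|+|\bar V_x|\big)+|\tilde V-V_*|\,\big|(\bar V_x,\bar V_t,\bar J,\bar V_{xx},\bar V_{xt})\big| .
\]
These include the errors from replacing $h\rr_*$, $h\jj_*$ and $h\lambda_*=0$ by $h\rr$, $h\jj$ and $h\lambda$.

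In Case R we have $|\bar V-V_*|\le C\min\{1,x/\tau\}$. The derivatives of $\bar V$ are $O(1/\tau)$ in $L^\infty$ and bounded in $L^1$. Using \eqref{BL} and splitting at $x=\tau$, we obtain the claim with $n_0=\tau^{-1}\ln\tau$.

In Case S the shock is located at $y(t)=\sigma t+X(t)\ge\delta_s^{-3/2}+\lambda_+t/2$, by \eqref{Xdot}. For $x\le y/2$, the function $V^s-V_*$ and its derivatives are $O(\mathrm e^{-c\delta_sy})$. This also bounds the amplitude of the corrector. Since $h=0$ and $|\tilde V-V_*|\le C\mathrm e^{-cx}$, the claim holds with $n_0=\exp(-c\delta_s^{-1/2}-c\delta_st)$.

The last assertion follows from $\|\chi\|_{L^1}\le C$ and $\|\chi\|_\infty\le C\omega$.
\end{proof}

\begin{lemma}\label{Lsmall}
We have $\|W_t\|_T\le C_N$ and
\begin{gather}
\iint\Big[(n+g^2)|W|^2+\chi|W|^3+g|W|(|W_x|+|j|)+|\cR^0||W|\Big]=o(1),\label{neg}\\
\|(f_1,\dots,f_5)\|_T+\|(f_1,f_4,f_5)_x\|_T=o(1).\label{force}
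\end{gather}
\end{lemma}

\begin{proof}
Since $|W(x,t)|\le|W(0,t)|+\sqrt x\,\|W_x\|$, we have $\iint(\chi+\mathrm e^{-cx})|W|^2\le C_N$. Since $\|W\|_\infty^2\le C_N\|W_x\|$,
\[
\iint\big(n_1|W|^2+|\cR^0||W|\big)\le C_N\int_0^Tn_0\big(\|W_x\|+\|W_x\|^{1/2}\big)dt=o(1).
\]
Consequently $\iint g|W|^2\le C_N$ and $\|gW\|_T=o(1)$. Next $\int|W|^6\le C\|W\|^4\|W_x\|^2$, so
\[
\iint\chi|W|^3\le\Big(\iint\chi|W|^2\Big)^{3/4}\Big(\sup\chi\iint|W|^6\Big)^{1/4}=o(1).
\]
This proves \eqref{neg}. The functions in \eqref{force} are bounded by $C_N\big(g|(W,W_x,j)|+|\cR|+|\cR_x|\big)$. By \eqref{Xdot}, $\int_0^T\dot X^2\|V^s_x\|_{H^1}^2dt\le C_N\delta_s^2$. Together with \eqref{residual}, this gives \eqref{force}. The bound for $W_t$ follows from \eqref{pert} and $\|\psi_x^2\|^2\le2\|\psi_x\|^3\|\psi_{xx}\|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}--\ref{T3}, given Proposition \ref{P}]
Local existence and uniqueness follow from the standard iteration, as in \cite{YZ}. Each step solves a transport equation for $\rho$ with no inflow, two parabolic Dirichlet problems, and two transport equations with constant speeds for $\sqrt\varepsilon E\mp b$. The iteration is bounded in the solution class and contracts in $L^2$ for a time depending only on $\|V_0-V_+\|_{H^1}$, $\inf\rho_0$ and $\inf\theta_0$.

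We may assume $C_*\ge\mathcal N(0)$. Take $N=2C_*$. By continuity of $\mathcal N$, the solution is global and $\mathcal N(T)\le C_*$ for all $T$. The function $t\mapsto\int|W|^6$ is then integrable. So is its derivative, which is at most $C\|W\|_{L^6}^3\|W_t\|$ in absolute value. Hence $\|W(t)\|_{L^6}\to0$, and the $H^1$ bound gives $\|W(t)\|_\infty\to0$. By \eqref{shift}, $\dot X\to0$. The bilinear term in \eqref{oplus} and the corrector in Case S tend to zero uniformly. With Lemma \ref{LR}, this proves Theorems \ref{T1} and \ref{T2}.

For Theorem \ref{T3} we use Lemma \ref{LC} and apply the above with $M+1$ in place of $M$. It suffices to have $\|\hat V(\cdot,0)-V_+\|_{H^1}\le1$. In Case R we first fix $\alpha\le\omega_*/2$; this norm is then at most $C_\alpha(\delta+|V_*-V_+|)$. In Case S it is at most $C(\delta+\delta_s^{1/4})$. Both are small if $\delta_3$ is.
\end{proof}

It remains to prove Proposition \ref{P}. The energy inequalities for differentiated transport equations are justified by the usual mollification.

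\subsection{Zero-order energy estimates}

Let $\Phi(z)=z-1-\ln z$ and $s=c_v\ln\theta-R\ln\rho$. We use the relative entropy of \cite{YZ}, now centered at a nonzero field:
\begin{gather*}
\eta^{th}=R\hat\theta\,\Phi(\hat\rho/\rho)+c_v\hat\theta\,\Phi(\theta/\hat\theta),\qquad
\eta^m(e,\beta)=\tfrac12(\varepsilon e^2+\beta^2)+\varepsilon\hat ue\beta,\\
\eta=\rho\big(\tfrac12\psi^2+\eta^{th}\big)+\eta^m(e,\beta),\\
q=\rho u\big(\tfrac12\psi^2+\eta^{th}\big)+(p-\hat p)\psi-e\beta-\tfrac12\hat u(\varepsilon e^2+\beta^2).
\end{gather*}
Since $\varepsilon\hat u^2\le1-c$, we have $\eta^m\asymp e^2+\beta^2$. The Gibbs relation and \eqref{nsm} give
\[
\rho D_t\eta^{th}=-(p-\hat p)u_x+\frac\zeta\theta(\kappa\theta_{xx}+\mu u_x^2+J^2)-\frac\phi{\hat\rho}D_t\hat p-\rho(s-\hat s)D_t\hat\theta .
\]
Add the second, fourth and fifth equations of \eqref{pert}, multiplied by $\psi$, by $e+\hat u\beta=j-b\psi$, and by $\beta+\varepsilon\hat ue$. The terms $jb\psi$ cancel. Using the equations for $\hat\rho$ and $\hat\theta$, and
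\[
p-\hat p-\gamma\hat p\,\phi/\hat\rho-(\gamma-1)\rho\hat\theta(s-\hat s)=(\gamma-1)\rho\eta^{th},
\]
we obtain
\begin{equation}\label{entropy}
\eta_t+\Big(q-\mu\psi\psi_x-\frac{\kappa\zeta\zeta_x}\theta\Big)_x+\cD+\mathcal G=-\Lambda(W)\cdot\cR+\mathcal E .
\end{equation}
Here
\begin{align*}
\cD&=\frac{\hat\theta}{\theta}(\mu\psi_x^2+j^2)+\frac{\kappa\hat\theta}{\theta^2}\zeta_x^2,\qquad
\Lambda(W)=\Big(\frac{R\hat\theta\phi}{\hat\rho},\ \psi,\ \frac\zeta{\hat\theta},\ e+\hat u\beta,\ \beta+\varepsilon\hat ue\Big),\\
\mathcal G&=\hat u_x\Big[\rho\psi^2+(\gamma-1)\rho\eta^{th}+\frac{\varepsilon e^2+\beta^2}2\Big]-\varepsilon\hat u_te\beta+\hat\theta_x\rho\psi(s-\hat s)+\hat J\psi\Big(\beta-\frac{\hat b\phi}{\hat\rho}\Big),\\
\mathcal E&=\frac\zeta\theta\Big(2\mu\hat u_x\psi_x+2\hat Jj+\frac{\kappa\hat\theta_x\zeta_x}\theta\Big)-\frac{\phi\psi}{\hat\rho}(\mu\hat u_{xx}+\cR_2)+\hat H\Big(\frac\zeta\theta-S\Big)+\cR_3\Big(\frac\zeta{\hat\theta}-S\Big),
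\end{align*}
and $S=(\gamma-1)\phi/\hat\rho+\rho(s-\hat s)/(c_v\hat\rho)$. Since $|S-\zeta/\hat\theta|\le C_N|W|^2$, \eqref{Xdot} and \eqref{neg} give $\iint|\mathcal E|=o(1)$.

We next compute the quadratic parts of these expressions. In \eqref{forms} and Lemma \ref{Lalg}, the coefficients $\rho,u,\theta,b$ are those of $V^\circ$. Put
\[
\pi_2=\frac{R\theta}{2\rho}\phi^2+\frac{c_v\rho}{2\theta}\zeta^2,\qquad m_2=\frac{\varepsilon e^2+\beta^2}2,\qquad
j^\circ=e+u\beta+b\psi,\qquad W^\perp=W-\psi\rr,
\]
and
\begin{equation}\label{forms}
\begin{aligned}
\eta_2&=\tfrac12\rho\psi^2+\pi_2+m_2+\varepsilon ue\beta,\\
q_2&=u(\tfrac12\rho\psi^2+\pi_2-m_2)+(R\theta\phi+R\rho\zeta)\psi-e\beta,\qquad Q_1=\lambda\eta_2-q_2,\\
Q_2&=\rho\psi^2+(\gamma-1)\pi_2+m_2+\varepsilon\lambda e\beta\\
&\qquad+\frac{(\gamma-1)\rho\theta}{w}\psi\Big(\frac{c_v\zeta}\theta-\frac{R\phi}\rho\Big)+\jj\psi\Big(\beta-\frac{b\phi}\rho\Big).
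\end{aligned}
\end{equation}

\begin{lemma}\label{Lalg}
With constants depending only on the range of $V^\circ$,
\[
Q_1(W)\ge c|W^\perp|^2-C|W||j^\circ|,\qquad |Q_2(W)-G\psi^2|\le C|W^\perp|\big(|\psi|+|W^\perp|\big).
\]
\end{lemma}

\begin{proof}
Suppose first that $j^\circ=0$. Substituting $e=-u\beta-b\psi$ gives
\begin{equation}\label{Q1}
Q_1=\frac w2\bigg[\frac{R\theta}\rho\Big(\phi-\frac{\rho\psi}w\Big)^2+\frac{c_v\rho}\theta\Big(\zeta-\frac{(\gamma-1)\theta\psi}w\Big)^2+(1-\varepsilon u^2)\Big(\beta-\frac{b\psi}w\Big)^2\bigg].
\end{equation}
Indeed, equality of the coefficients of $\psi^2$ is the relation $F(\lambda)=0$, and the other coefficients agree identically. The fourth component of $W^\perp$ is $-u$ times the fifth, so $Q_1\ge c|W^\perp|^2$. In general, replacing $e$ by $e-j^\circ$ changes $Q_1$ and $|W^\perp|^2$ by $O(|W||j^\circ|)$.

For $W=\rr$ the last two terms of $Q_2$ vanish, and
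\[
Q_2(\rr)=\rho+\frac{(\gamma-1)\gamma R\rho\theta+(1-\varepsilon\lambda^2)b^2}{2w^2}=G .
\]
This gives the second inequality.
\end{proof}

For a constant $K$ to be chosen, introduce the weight
\[
a=\exp\Big(-K\int_x^\infty\chi\,dx'\Big).
\]
Then $c\le a\le1$, $a_x=Ka\chi$ and $|a_t+K\lambda a\chi|\le Cn$. In Case S, $a=1+o(1)$. By \eqref{bc},
\[
-q(0,t)=|u_-|R\theta_-\,\rho\Phi(\hat\rho/\rho)+\sqrt\varepsilon\big(1-\sqrt\varepsilon|u_-|\big)e^2\ge cD_0(t),
\]
where $D_0=\big(\rho\Phi(\hat\rho/\rho)+e^2+\beta^2\big)|_{x=0}$. Multiply \eqref{entropy} by $a$ and integrate. By Taylor expansion and \eqref{structure}, the expression $a\mathcal G-a_t\eta-a_xq$ differs from $a\chi(KQ_1+\iota Q_2)$ by terms of the kind listed in \eqref{neg}. The product of $a_x$ with the viscous flux is also of that kind. Hence
\begin{equation}\label{weighted}
\begin{aligned}
\int a\eta\,\Big|_{t=T}+c\int_0^TD_0\,dt&+\iint a\cD+\iint a\chi(KQ_1+\iota Q_2)\\
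&\le C+\iint a\dot X\,\Lambda(W)\cdot\mathsf AV^s_x+o(1).
\end{aligned}
\end{equation}
Since $|j^\circ-j|\le C(\omega+|W|)|W|$, \eqref{neg} also gives
\begin{equation}\label{jcirc}
\iint\chi|W||j^\circ|=o(1).
\end{equation}

In Case S the term $\iota Q_2$ has the wrong sign in the direction $\rr$. The next lemma shows that the dissipation outweighs it.

\begin{lemma}\label{Lav}
In Case S there is $C_1$, depending only on $V_+$, such that
\[
\iint a\cD\ge\frac74G\iint\chi\psi^2-C_1\delta_s\int_0^T\langle\psi\rangle^2dt-C_1\iint\chi|W^\perp|^2-o(1).
\]
\end{lemma}

\begin{proof}
{\bf Step 1: averaging.} Let $L=\delta_s^{-1/2}$. For a function $z$ on $\Rp\times(0,T)$, extended by zero for $t>T$, set
\[
z^L(x,t)=L^{-2}\int_t^{t+L}\!\!\int_x^{x+L}z\,dx'dt' .
\]
Young's inequality for convolutions gives $\|z^L\|_T\le\|z\|_T$ and $\|z^L\|_T\le L^{-1/2}\|z\|_{L^2(0,T;L^1)}$. Integrating the derivative gives
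\[
\|(z_x)^L\|_T\le2L^{-1}\|z\|_T,\qquad \|(z_t)^L\|_T\le2L^{-1}\|z\|_T+L^{-1/2}\|z(T)\| .
\]
Write $z\simeq z'$ if $\|(z-z')^L\|_T=o(1)$. Then $\psi_{xx}\simeq0$ and $j_t\simeq0$. Moreover
\begin{equation}\label{freeze}
z\simeq0\qquad\text{if}\quad |z|\le C_N\big(|W|+o(1)\big)\,|(W_x,j,\psi_{xx})|,
\end{equation}
because $|W||(W_x,j,\psi_{xx})|$ is bounded by $C_N$ in $L^2(0,T;L^1)$. So coefficients may be frozen at $V_+$, although $W$ is not small.

{\bf Step 2: the current is a gradient.} We have $j_t=e_t+u\beta_t+b\psi_t+\hat u_t\beta+\hat b_t\psi$. By \eqref{pert} and Lemma \ref{Lsmall},
\[
\varepsilon j_t+\Big(1+\frac{\varepsilon b^2}\rho\Big)j\simeq\beta_x+\varepsilon ue_x-\varepsilon bu\psi_x-\frac{\varepsilon b}\rho\big(R\theta\phi_x+R\rho\zeta_x-\mu\psi_{xx}\big).
\]
Step 1 now gives $j\simeq\ell(W)_x$, where $\ell$ is the linear form
\[
\ell(W)=\Big(1+\frac{\varepsilon b^2}\rho\Big)^{-1}\Big[\beta+\varepsilon ue-\varepsilon bu\psi-\frac{\varepsilon b}\rho(R\theta\phi+R\rho\zeta)\Big]
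\]
with coefficients taken at $V_+$. The relation $F(\lambda)=0$ implies
\[
1-\varepsilon u(\lambda+w)-\varepsilon\gamma R\theta=(1+\varepsilon b^2/\rho)(1-\varepsilon\lambda^2),
\]
which says that $\ell(\rr)=\jj$. Thus the linear map $\mathsf BW=\big(\sqrt\mu\,\psi,\sqrt{\kappa/\theta_+}\,\zeta,\ell(W)\big)$ satisfies $|\mathsf B\rr|^2=\nu$. Now $a\cD=|Z|^2$ with
\[
Z=(a\hat\theta/\theta)^{1/2}\big(\sqrt\mu\,\psi_x,\ \sqrt{\kappa/\theta}\,\zeta_x,\ j\big),
\]
and $Z\simeq\mathsf BW_x$ by \eqref{freeze}. Therefore
\begin{equation}\label{Dlow}
\iint a\cD\ge\|Z^L\|_T^2\ge\|\partial_x\mathsf BW^L\|_T^2-o(1).
\end{equation}
Also $\|W^L-W\|_T\le CL\|(W_x,W_t)\|_T+CL^{1/2}\sup_t\|W\|\le C_NL$. Since $\chi\le C\delta_s^2$,
\begin{equation}\label{WL}
\iint\chi|W^L-W|^2\le C_N\delta_s .
\end{equation}

{\bf Step 3: the Poincar\'e inequality.} We use the inequality of \cite{KV}
\[
\int_0^1\Big|z-\int_0^1z\Big|^2dy\le\frac12\int_0^1y(1-y)|z_y|^2dy .
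\]
Extend $z\in H^1(\Rp)$ by the constant $z(0)$ to $x<0$, and use the variable $y=(u_*-u^s)/\delta_s$. By \eqref{shock}, $y_x=\chi/\delta_s=(G/\nu+O(\delta_s))\,\delta_s\,y(1-y)$. Hence
\[
\|z_x\|^2\ge\Big(\frac{2G}\nu-C\delta_s\Big)[z]^2,\qquad [z]^2:=\min_{k}\int\chi|z-k|^2dx .
\]
The same holds for vector functions. The seminorm $[\,\cdot\,]$ satisfies
\[
[\mathsf BW^L]\ge\sqrt\nu\,[\psi]-C\|\sqrt\chi\,W^\perp\|-C\|\sqrt\chi\,(W^L-W)\| .
\]
Since $\int\chi\ge\delta_s/2$, we also have $[\psi]^2\ge\int\chi\psi^2-2\delta_s\langle\psi\rangle^2$. Combining these inequalities with \eqref{Dlow} and \eqref{WL} proves the lemma.
\end{proof}

\begin{lemma}\label{L0}
Let $D(t)=\int\big((\psi_x^2+j^2)/\theta+\zeta_x^2/\theta^2\big)dx$. Then
\begin{equation}\label{basic}
\sup_{0\le t\le T}\int\eta\,dx+\int_0^T(D+D_0)\,dt+\iint\chi|W|^2\le C .
\end{equation}
\end{lemma}

\begin{proof}
In Case R, either $\chi\equiv0$ or $G\ge c$. In the latter case Lemma \ref{Lalg} gives $KQ_1+Q_2\ge c|W|^2-C|W||j^\circ|$ for a large $K$. We conclude by \eqref{weighted} and \eqref{jcirc}.

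In Case S, \eqref{shock} gives
\[
a\Lambda(W)\cdot\mathsf AV^s_x=-\chi\big(2\eta_2(\rr)\psi+O(|W^\perp|)+o(1)|W|\big).
\]
By \eqref{shift} and the Cauchy inequality, the shift term in \eqref{weighted} is therefore at most
\[
-K_1\eta_2(\rr)\,\delta_s\int_0^T\langle\psi\rangle^2dt+CK_1\iint\chi|W^\perp|^2+o(1).
\]
Apply Lemma \ref{Lav} to $\frac67\iint a\cD$, and use $Q_2\le\frac54G\psi^2+C|W^\perp|^2$. We obtain
\begin{align*}
&\int a\eta\,\Big|_{t=T}+c\int_0^TD_0\,dt+\frac17\iint a\cD+\frac G4\iint\chi\psi^2\\
&\qquad+\big(K_1\eta_2(\rr)-C_1\big)\delta_s\int_0^T\langle\psi\rangle^2dt+\big(c_2K-C_2(1+K_1)\big)\iint\chi|W^\perp|^2\le C+o(1),
\end{align*}
where $c_2,C_2$ depend only on $V_+$. Choose first $K_1$ and then $K$ so that both coefficients in the second line are positive.

In both cases $T$ may be replaced by any earlier time, which gives \eqref{basic}.
\end{proof}

\subsection{Pointwise bounds for the density}

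\begin{lemma}\label{Lrho}
We have $c\le\rho\le C$ on $\Rp\times[0,T]$.
\end{lemma}

\begin{proof}
{\bf Step 1: mass cells.} Put $v=1/\rho$. Since $\|g\|=o(1)$,
\begin{equation}\label{d}
d(t):=\int\Big(\frac{u_x^2+J^2}\theta+\frac{\theta_x^2}{\theta^2}\Big)dx\le2D(t)+o(1).
\end{equation}
We have $z+|\ln z|\le C(1+\Phi(z))$. So \eqref{basic} shows that every interval $I\subset\Rp$ with $\int_I\rho\le3$ satisfies
\begin{equation}\label{cell}
|I|+\int_I\big[\rho(\theta+u^2+|\ln\rho|+|\ln\theta|)+E^2+b^2\big]dx\le C .
\end{equation}
If $\int_I\rho=1$, then $|I|\ge c$ by Jensen's inequality, and $I$ contains a point where $|u|+|\ln\theta|\le C$. Integrating $(\ln\theta)_x$, $u_x$ and $(\sqrt\theta)_x$ from that point gives
\begin{equation}\label{osc}
|\ln\theta|\le C(1+\sqrt d),\qquad u^2+\theta\le C+Cd\int_I\theta\,dx\qquad\text{on }I .
\end{equation}

Let $x=Z(y,t)$ be the particle path that starts at the point where $\int_0^x\rho_0=y$. We put $Z=0$ after the particle reaches the boundary, and also for $y\le0$. Because $u_-<0$, every point of $\Rp\times[0,T]$ lies on one of these paths. Fix $y_0>0$ and consider only times at which $Z(y_0,t)>0$. The cell $I(t)=[Z(y_0,t),Z(y_0+1,t)]$ then has mass one.

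{\bf Step 2: a bound for the temperature in the mean.} We claim that
\begin{equation}\label{virial}
\int_{t_1}^{t_2}\!\!\int_{I(t)}\theta\,dx\,dt\le C(1+t_2-t_1).
\end{equation}
It suffices to treat $t_2-t_1\le1$. The total energy obeys $\mathcal H_t+\mathcal F_x=\Pi_{xx}$, where
\begin{gather*}
\mathcal H=\rho\Big(c_v\theta+\frac{u^2}2\Big)+\frac{\varepsilon E^2+b^2}2,\qquad
\mathcal F=\rho u\Big(\gamma c_v\theta+\frac{u^2}2\Big)-Eb,\qquad
\Pi=\kappa\theta+\frac{\mu u^2}2 .
\end{gather*}
By \eqref{cell} and the boundary condition, the integral of $\Pi(Z(y,t),t)$ over any unit interval of $y$ is bounded. So there are $y_1\in(y_0-1,y_0)$ and $y_2\in(y_0+1,y_0+2)$ whose paths $Z_1,Z_2$ satisfy
\[
\int_{t_1}^{t_2}\Pi(Z_i(t),t)\,dt\le C,\qquad i=1,2 .
\]
The interval $I'=[Z_1,Z_2]$ contains $I$ and has mass at most three. Test the energy equation on $I'$ with $\varphi=(x-Z_1)(Z_2-x)$:
\[
\frac d{dt}\int_{I'}\mathcal H\varphi+2\int_{I'}\Pi=\int_{I'}(\mathcal H\varphi_t+\mathcal F\varphi_x)+|I'|\big(\Pi(Z_1,t)+\Pi(Z_2,t)\big).
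\]
We have $|\dot Z_i|\le\sup_{I'}|u|$. By \eqref{cell}, the integral on the right is thus at most $C(1+\sup_{I'}|u|)$. Moreover $\sup_{I'}|u|\le|u(Z_2,t)|+(d\int_{I'}\theta)^{1/2}$. Integrating in time and using \eqref{d}, we find
\[
\int_{t_1}^{t_2}\!\!\int_{I'}\theta\le C+C\Big(\int_{t_1}^{t_2}\!\!\int_{I'}\theta\Big)^{1/2},
\]
which proves \eqref{virial}.

{\bf Step 3: the Lorentz force.} If $d\le1$, then $\theta\le C$ on $I$ by \eqref{osc}, so $\int_I|Jb|\le C\sqrt d$. If $d\ge1$, we use $|Jb|\le|Eb|+|u|b^2$, \eqref{cell} and \eqref{osc}. In both cases
\[
\int_I|Jb|\,dx\le C\sqrt d\,\Big(1+\int_I\theta\,dx\Big)^{1/2}.
\]
By \eqref{basic}, \eqref{d} and \eqref{virial},
\begin{equation}\label{lorentz}
\int_{t_1}^{t_2}\!\!\int_I|Jb|\,dx\,dt\le C(1+t_2-t_1)^{1/2}+o(1)(t_2-t_1).
\end{equation}

{\bf Step 4: the representation formula.} We can now follow \cite{KS,Jiang}. In the variables $(y,t)$, the stress $\Sigma=\mu u_x-p$ satisfies $\mu v_t=\Sigma v+R\theta$ and $\Sigma_y=u_t+vJb$. The first equation gives
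\begin{equation}\label{repr}
v(y,t_2)=v(y,t_1)\,\mathcal Y(t_1,t_2)+\frac R\mu\int_{t_1}^{t_2}\mathcal Y(t,t_2)\,\theta(y,t)\,dt,
\end{equation}
where $\mathcal Y(t_1,t_2)=\exp\big(\mu^{-1}\int_{t_1}^{t_2}\Sigma(y,t)\,dt\big)$. For $y\in[y_0,y_0+1]$,
\[
\Sigma(y)=\int_{y_0}^{y_0+1}\big[\mu(\ln v)_t-p+(y'-y_0-\mathbf 1_{y'>y})(u_t+vJb)\big]dy' .
\]
Let $P=\int_{y_0}^{y_0+1}p\,dy'$. By \eqref{cell},
\begin{equation}\label{logY}
\Big|\mu\ln\mathcal Y(t_1,t_2)+\int_{t_1}^{t_2}P\,dt\Big|\le C+\int_{t_1}^{t_2}\!\!\int_I|Jb|\,dx\,dt .
\end{equation}
By the Cauchy inequality and \eqref{osc}, $P\ge R|I|^{-1}\min_I\theta\ge c(1-d)$. With \eqref{d} and \eqref{lorentz}, this yields $\mathcal Y(t_1,t_2)\le C\mathrm e^{-c(t_2-t_1)}$.

Next $\int_I\theta\,dx\le C\|v\|_\infty$ and $\|v\|_\infty\le N$. So \eqref{d} and \eqref{osc} give $\theta\le C+CD\|v\|_\infty$. As $y_0$ is arbitrary, \eqref{repr} implies
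\[
\|v(t)\|_\infty\le C+C\int_0^tD\,\|v\|_\infty\,dt' .
\]
Gronwall's inequality gives $v\le C$.

For the lower bound on $v$, fix $t_2$ and let $t_1=\max\{0,t_2-1\}$. Put $\mathcal P(t)=\exp\big(\mu^{-1}\int_{t_1}^tP\big)\ge1$. By \eqref{lorentz} and \eqref{logY}, $\mathcal Y(t',t)\asymp\mathcal P(t')/\mathcal P(t)$ for $t_1\le t'\le t\le t_2$. Integrate \eqref{repr} over the cell. Using $|I|\asymp1$ and \eqref{cell}, we get $\mathcal P(t)\le C+C\int_{t_1}^t\mathcal P$. Hence $\mathcal P\le C$ on $[t_1,t_2]$, and
\[
v(y,t_2)\ge c\,v(y,t_1)+c\int_{t_1}^{t_2}\mathrm e^{-C\sqrt d}\,dt .
\]
If $t_2\le1$, the first term is bounded below by the initial data. Otherwise the second is bounded below, by Jensen's inequality and \eqref{d}.
\end{proof}

\subsection{High-order energy estimates}

By Lemmas \ref{L0} and \ref{Lrho},
\begin{equation}\label{low}
\sup_{0\le t\le T}\Big(\|(\phi,\psi,e,\beta)\|^2+\int_{\{\zeta>1\}}\theta\,dx\Big)+\int_0^T|W(0,t)|^2dt\le C .
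\end{equation}
Let $\Theta=1+\sup_{\Rp\times[0,T]}\theta$. We track the dependence of each estimate on $\Theta$, and bound $\Theta$ at the end. The truncation of the temperature in the next lemma follows Li and Liang \cite{LL}.

\begin{lemma}\label{Ltrunc}
We have $\|(\psi_x,j)\|_T^2\le C$ and $\|\zeta_x\|_T^2\le C\Theta$.
\end{lemma}

\begin{proof}
On $\{\zeta>1\}$ we have $\theta\asymp\zeta$. At a time when $\sup_x\zeta>2$, \eqref{low} therefore gives
\[
\sup_x\theta\le C\big(\sqrt{\sup\nolimits_x\zeta}-1\big)^2\le C\Big(\int_{\{\zeta>1\}}\frac{|\zeta_x|}{\sqrt\zeta}\Big)^2\le CD .
\]
Using \eqref{low} again, we get $\iint_{\{\zeta>2\}}\theta^2\le C$.

Multiply the third equation of \eqref{pert} by $\Upsilon'(\zeta)=\min\{(\zeta-2)_+,1\}$, where $\Upsilon(0)=0$. This gives
\[
\iint\Upsilon'(\mu\psi_x^2+j^2)=\Big[\int c_v\rho\Upsilon\Big]_0^T+\kappa\iint_{\{2<\zeta<3\}}\zeta_x^2+\iint\Upsilon'(p\psi_x-f_3).
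\]
By \eqref{force}, \eqref{basic} and \eqref{low}, the right side is at most $C+\frac\mu2\iint\Upsilon'\psi_x^2$. This bounds $\psi_x$ and $j$ in $L^2(\{\zeta>3\})$. On $\{\zeta\le3\}$ we use \eqref{basic}.

Multiplying the same equation by $(\zeta-2)_+$ gives
\[
\kappa\iint_{\{\zeta>2\}}\zeta_x^2\le C+C\Theta\iint_{\{\zeta>2\}}\big(\theta^2+\psi_x^2+j^2+f_3^2\big)\le C\Theta .
\]
On $\{\zeta\le2\}$ we again use \eqref{basic}.
\end{proof}

\begin{lemma}\label{Lem}
We have $\sup_t\|(e_x,\beta_x)\|^2+\|(e_x,\beta_x)\|_T^2\le C$. In particular $|E|+|b|\le C$.
\end{lemma}

\begin{proof}
We denote by $\mathcal K(t)$ any nonnegative function with $\int_0^T\mathcal K\le C$. Put $k=e_x+\hat u\beta_x$, so that $j_x=k+\psi\beta_x+b\psi_x+O(g|W|)$. Differentiate the last two equations of \eqref{pert} in $x$, and multiply them by $k$ and $\beta_x+\varepsilon\hat ue_x$. After integration, the boundary term on the left is
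\[
e_x\beta_x+\frac{u_-}2(\varepsilon e_x^2+\beta_x^2)=\frac{1+\sqrt\varepsilon u_-}{4\sqrt\varepsilon}(\sqrt\varepsilon e_x+\beta_x)^2-\frac{1-\sqrt\varepsilon u_-}{4\sqrt\varepsilon}(\sqrt\varepsilon e_x-\beta_x)^2 .
\]
The function $z=\sqrt\varepsilon e-\beta$ vanishes at $x=0$ and solves $\sqrt\varepsilon z_t+z_x=-j+f_4-\sqrt\varepsilon f_5$. Hence $z_x(0,t)^2\le\mathcal K$, by \eqref{force} and \eqref{low}. Using Lemma \ref{Lsmall}, we obtain
\begin{equation}\label{em1}
\frac d{dt}\int\eta^m(e_x,\beta_x)+\frac12\|k\|^2\le C\|\psi\|_\infty^2\|\beta_x\|^2+C\|b\|_\infty^2\|\psi_x\|^2+\mathcal K .
\end{equation}

Let $\mathcal M=\varepsilon\int e\beta_x+\frac12\sqrt\varepsilon\,\beta(0,t)^2$. Then $|\mathcal M|\le C\|\beta_x\|$. By \eqref{bc}, \eqref{pert}, Lemma \ref{Ltrunc} and $\varepsilon\hat u^2\le1-c$,
\begin{equation}\label{em2}
\begin{aligned}
\mathcal M'=\varepsilon\int(e_t\beta_x-e_x\beta_t)&=\int\big[\beta_x^2-\varepsilon e_x^2+(f_4-j)\beta_x-\varepsilon f_5e_x\big]\\
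&\ge c\|(e_x,\beta_x)\|^2-C\|k\|^2-\mathcal K .
\end{aligned}
\end{equation}
For a small $c_3>0$ and a large $C_3$, the function $Y=\int\eta^m(e_x,\beta_x)-c_3\mathcal M+C_3$ is comparable to $1+\|(e_x,\beta_x)\|^2$. We have $\|b\|_\infty^2\le CY$ and $\|\psi\|_\infty^2\le C\|\psi_x\|$. So \eqref{em1}, \eqref{em2} and Young's inequality give
\[
Y'+c\|(e_x,\beta_x)\|^2\le C\|\psi_x\|^2Y+\mathcal K .
\]
Gronwall's inequality and Lemma \ref{Ltrunc} finish the proof.
\end{proof}

\begin{lemma}\label{Lfluid}
We have $\Theta\le C$ and
\[
\sup_t\|(\phi_x,\psi_x,\zeta_x)\|^2+\|(\sqrt\theta\,\phi_x,\zeta_x,\psi_{xx},\zeta_{xx})\|_T^2\le C .
\]
\end{lemma}

\begin{proof}
Following Kanel' \cite{Kan}, let $\Psi=\psi+\mu\phi_x/\rho^2$. The first two equations of \eqref{pert} give
\[
\rho D_t\Psi+R\theta\phi_x+R\rho\zeta_x+jb=f_2+f_6,\qquad f_6=\frac\mu\rho(\hat u_x\phi_x-\hat\rho_x\psi_x+f_{1x}).
\]
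Therefore
\[
\frac\rho2D_t(\Psi^2-\psi^2)+\frac{\mu\phi_x}{\rho^2}(R\theta\phi_x+R\rho\zeta_x+jb)=-\mu\psi\psi_{xx}+\frac{\mu\phi_x}{\rho^2}(f_2+f_6)+f_6\psi .
\]
Integrate this identity. The boundary term $\frac12\rho|u_-|\Psi^2$ has the good sign. The last two terms contribute $o(1)$ by Lemma \ref{Lsmall}, once $f_{1x}\psi/\rho$ is integrated by parts. Since $b$ is bounded, \eqref{basic} and Lemma \ref{Ltrunc} give
\begin{equation}\label{phix}
\sup_t\|\phi_x\|^2+\iint\theta\phi_x^2\le C+C\iint\frac{\zeta_x^2+j^2}\theta\le C+C\|\zeta_x/\theta\|_T\|\zeta_x\|_T\le C\Theta^{1/2}.
\end{equation}

Let $Y_1=1+\sup_t\|\psi_x\|^2+\|\psi_{xx}\|_T^2$. By \eqref{low} and Lemma \ref{Lem}, $u^2+j^2\le CY_1^{1/2}$. Multiplying the second equation of \eqref{pert} by $-\psi_{xx}/\rho$, we get
\[
Y_1\le C+C\|(u\psi_x,\theta\phi_x,\zeta_x,j,f_2)\|_T^2\le C\big(Y_1^{1/2}+\Theta^{3/2}\big).
\]
Thus $Y_1\le C\Theta^{3/2}$. Also $\iint\psi_x^4\le2\int_0^T\|\psi_x\|^3\|\psi_{xx}\|\,dt\le CY_1^{3/2}$. Multiplying the third equation by $-\zeta_{xx}/\rho$, we get
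\begin{align*}
\sup_t\|\zeta_x\|^2+\|\zeta_{xx}\|_T^2&\le C+C\|(u\zeta_x,\theta\psi_x,\psi_x^2,j^2,f_3)\|_T^2\\
&\le C\big(Y_1^{1/2}\Theta+\Theta^2+Y_1^{3/2}\big)\le C\Theta^{9/4}.
\end{align*}
Finally, apply $\|z\|_\infty^3\le\frac94\|z\|_{L^1}\|z_x\|^2$ to $z=(\zeta-1)_+$, which is bounded in $L^1$ by \eqref{low}. It gives $\Theta^3\le C\Theta^{9/4}$. Hence $\Theta\le C$, and all the preceding bounds are uniform.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
We first bound $\theta$ from below. Since $\Theta\le C$, \eqref{basic} gives $\|\zeta\|\le C$. Hence $\int_0^T\|\zeta\|_\infty^4dt\le C\|\zeta_x\|_T^2\le C$. So the set of times at which $\|\zeta\|_\infty>\frac12\inf\hat\theta$ has measure at most $C$. For each $t\le T$ there is therefore $t_1\in[0,t]$, possibly $t_1=0$, with $t-t_1\le C$ and $\inf_x\theta(x,t_1)\ge c$. By \eqref{nsm} and Lemma \ref{Lrho},
\[
c_v\rho D_t\theta-\kappa\theta_{xx}\ge\mu u_x^2-pu_x\ge-\frac{p^2}{4\mu}\ge-C\rho\theta^2 .
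\]
Comparison with a function of $t$ alone yields $\theta(x,t)\ge\big(c^{-1}+C(t-t_1)\big)^{-1}$, a uniform positive lower bound.

Together with \eqref{basic}, \eqref{low} and Lemmas \ref{Lrho}--\ref{Lfluid}, this bounds every term of $\mathcal N(T)$ by a constant independent of $N$ and $T$. Under \eqref{HC}, the constants in Lemmas \ref{LBL}--\ref{LS} are uniform for $V_*$ near $V_+$, and so are all those above.
\end{proof}

\section{Appendix: Stationary and traveling waves}

We use the stable and center manifold theorems (see \cite{Carr}), as is done for weak shocks in \cite{MP} and for boundary layers in \cite{KNNZ}.

Consider a solution of \eqref{nsm} that depends only on $x-\sigma t$, with $z=u-\sigma<0$ and $\Gamma=1-\varepsilon\sigma^2>0$. Then $m=\rho z$ and $k=E+\sigma b$ are constant, and $J=\Gamma b'$. Integrating the momentum and energy equations gives, with constants $k_1,k_2$,
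\begin{equation}\label{ode}
\left\{\begin{aligned}
\mu z'&=mz+Rm\theta/z+\tfrac12\Gamma b^2-k_1,\\
\kappa\theta'&=c_vm\theta+k_1z-\tfrac12mz^2-\tfrac12\Gamma zb^2-\Gamma kb-k_2,\\
\Gamma b'&=k+zb .
\end{aligned}\right.
\end{equation}
Given an admissible equilibrium, choose the constants so that it is a rest point. Let $Y$ be the deviation of $(u,\theta,b)$ from it. With coefficients taken at the rest point, multiply the equations by $1$, $1/\theta$ and $\Gamma$. They become $\mathsf MY'=\mathsf SY+\mathsf N(Y)+O(|Y|^3)$, where $\mathsf N$ is quadratic and
\[
\mathsf M=\operatorname{diag}\Big(\mu,\frac\kappa\theta,\Gamma^2\Big),\qquad
\mathsf S=\begin{pmatrix}m-p/z&p/\theta&\Gamma b\\ p/\theta&c_vm/\theta&0\\ \Gamma b&0&\Gamma z\end{pmatrix}.
\]
The lower right $2\times2$ block of $\mathsf S$ is negative definite, and its Schur complement is $\rho F(\sigma)/z$. Hence $\mathsf M^{-1}\mathsf S$ has real eigenvalues. Two are negative, and the third has the sign of $\lambda-\sigma$.

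For $\sigma=\lambda$ we have $z=-w$, and the kernel is spanned by $Y_0=(1,(\gamma-1)\theta/w,b/w)$. Direct calculation using $F(\lambda)=0$ gives
\begin{equation}\label{coef}
\mathsf N(Y_0)=\Big(\frac{\gamma p+\Gamma b^2/2}{w^2},\ \frac{\gamma p}{2w\theta},\ \frac{\Gamma b}w\Big),\qquad
Y_0\cdot\mathsf N(Y_0)=G,\qquad Y_0\cdot\mathsf MY_0=\nu .
\end{equation}
Through $\rho=m/z$ and $E=k-\sigma b$, the vector $Y_0$ corresponds to $\rr$.

\begin{proof}[Proof of Lemma \ref{LBL}]
Take $\sigma=0$ and the rest point $V_*$. If $\lambda_*\ne0$, it is hyperbolic, and the stable manifold theorem gives the result with $h=0$.

If $\lambda_*=0$, then $G_*>0$. The center manifold is a graph over $u$ tangent to $Y_0$. By \eqref{coef}, the flow on it is
\[
u'=h_0(u)=\big(G_*/\nu_*+O(|u-u_*|)\big)(u-u_*)^2 .
\]
Its orbits with $u<u_*$ are degenerate layers. Since the other two eigenvalues are negative, every weak layer is within $C\delta\mathrm e^{-cx}$ of the center manifold. Put $h=h_0(\tilde u)$. Then
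\[
Y'=h\big(Y_0+O(\delta)\big)+O(\delta\mathrm e^{-cx}),\qquad \tilde u'=h+O(\delta\mathrm e^{-cx}).
\]
The first line of \eqref{BL} follows, if we use $\tilde J=\tilde b'$, differentiate \eqref{ode}, and recall $\mathsf SY_0=0$.

The function $H(x)=\int_x^\infty h$ equals $u_*-\tilde u+O(\delta\mathrm e^{-cx})$. So $0\le H\le C\delta$ and $H'\le-cH^2+C\mathrm e^{-cx}$. For large $C'$, the function $C'/(1+x)$ is a supersolution of this inequality. Thus $H\le C'/(1+x)$, which gives the second line of \eqref{BL}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LS}]
Take the rest point $V_+$, with $\sigma$ near $\lambda_+$ as a parameter. The center manifold is again a graph over $u$. By \eqref{coef} and the formula for the Schur complement, the flow on it is
\[
\nu_+u'=(u-u_+)\Big[G_+(u-u_+)-\frac{\rho_+F'(\lambda_+)}{w_+}(\sigma-\lambda_+)+O\big(|u-u_+|^2+|\sigma-\lambda_+|^2\big)\Big],
\]
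where the bracket is a $C^2$ function. By the implicit function theorem, there is $\sigma=\lambda_++O(\delta_s)$ for which the bracket vanishes at $u_*=u_++\delta_s$. On $[u_+,u_*]$ the bracket then equals $(G_++O(\delta_s))(u-u_*)$. This gives the connecting orbit and the first line of \eqref{shock}. It also gives $|u^s_{xx}|\le C\delta_s\chi$. The other assertions follow because the tangent to the graph is $Y_0+O(\delta_s)$ and $J^s=\Gamma b^s_x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LC}]
If $\lambda_+<0$, then $V_+$ is a sink of \eqref{ode} with $\sigma=0$. Since $\tilde E=E_+$, the datum $B_-$ determines $(\tilde u,\tilde\theta,\tilde b)(0)$, and the claim follows.

Let $\lambda_+>0$. The wave curve is $C^1$ in $l=u_*-u_+$, with tangent $\rr_+$ at $l=0$. The two-dimensional stable manifold of $V_*$ depends in a $C^1$ way on $l$. Parametrize it by $\xi\in\mathbb R^2$, with $\xi=0$ at $V_*$. By the inverse function theorem, it suffices to show that the map $(l,\xi)\mapsto\cB\tilde V(0)\in\mathbb R^3$ has injective differential at the origin.

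An element $(l,\xi)$ of the kernel gives a stationary solution $W=l\rr_++W^s(x)$ of the system linearized at $V_+$. Here $W^s$ decays exponentially and $W$ satisfies \eqref{bc}. The quadratic part of \eqref{entropy}, with $\hat V=V_+$, gives
\[
q_2(W(0))=l^2q_2(\rr_+)+\int\Big(\mu\psi_x^2+\frac\kappa{\theta_+}\zeta_x^2+(j^\circ)^2\Big)dx .
\]
The left side is nonpositive, by \eqref{bc} and $-\varepsilon^{-1/2}<u_+<0$. By \eqref{Q1}, $q_2(\rr_+)=\lambda_+\eta_2(\rr_+)>0$. Hence $l=0$, $\psi_x=\zeta_x=0$ and $\beta_x=j^\circ=0$. Since $W^s$ decays, it vanishes, so $\xi=0$.
\end{proof}

\end{document}
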